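\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pol}{^\Delta}
\newcommand{\out}[1]{\langle #1\rangle}

\begin{document}
\title{Impostor Facets and Perles' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perles proposed to recognize the facets in the graph $G$ of a simple polytope by conditions on an induced subgraph $H$ and on its complement $G-H$. Haase and Ziegler showed that his conditions do not suffice, and Doolittle showed that adding planarity does not help.

We prove that \emph{no} condition on the pair of graphs $(H,G-H)$ suffices. We construct two simple $4$-polytopes with $125$ vertices whose graphs split into the same cubic graph and the same tree, such that the cubic graph is a facet of only one of them. Such ``impostors'' are typical: for every $d\ge4$, all but an exponentially small fraction of the simple $d$-polytopes with $n$ vertices contain linearly many of them. In particular, almost every simple $d$-polytope violates Perles' conjecture.

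One more number restores recognition: the pair $(H,G-H)$ together with the number of faces of the polytope determines whether $H$ is a facet.
\end{abstract}

\maketitle

\section{Introduction}

A facet of a simple $d$-polytope splits the graph $G$ of the polytope into two induced subgraphs: the graph $H$ of the facet, and the rest, $G-H$. Perles conjectured that the facets are exactly the splittings in which $H$ is $(d-1)$-regular and both parts are connected. This would have given a very direct way to see that a simple polytope is determined by its graph, a theorem of Blind \& Mani \cite{BM} for which Kalai \cite{K} found a short proof and Friedman \cite{F} a polynomial algorithm.

The conjecture holds for $d\le3$. Haase \& Ziegler \cite{HZ} disproved it for all $d\ge4$, even if $H$ is required to be $(d-1)$-connected. They asked whether for $d=4$ it is enough to add that $H$ is planar. Bayer's survey \cite[Sect.~6]{B} states the version for general $d$, where $H$ has to be the graph of a $(d-1)$-polytope. Doolittle \cite{D} gave a negative answer, by a $4$-polytope with $12$ facets, which he showed by computer to be the least possible number. Each of these examples defeats one list of conditions, and can be excluded by a longer list (see Section~\ref{sec:remarks}). So the underlying question remains:

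\smallskip
{\it Is there any property of the pair of abstract graphs $(H,G-H)$ that characterizes the facets of simple $d$-polytopes?}
\smallskip

We first show that the answer is ``yes'' if the number of faces of the polytope is given as well (Theorem~\ref{thm:positive}). In particular, within a single polytope a facet and a non-facet never give the same pair.

Our main result is that without this number the answer is ``no'' for every $d\ge4$. There are \emph{impostors}: non-facets that give the same pair of graphs as a facet of another polytope. After preparing a building block in Section~\ref{sec:block}, we construct an explicit $4$-dimensional impostor in Section~\ref{sec:example} (Theorem~\ref{thm:main}). It imitates a facet of a dual stacked polytope, although these polytopes themselves satisfy Perles' conjecture (Stolletz; see \cite[Sect.~3]{HZ}). The construction can be checked by hand.

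In Section~\ref{sec:many} we deduce that impostors are abundant. For every $d\ge4$, almost every simple $d$-polytope with $n$ vertices has linearly many, and they cannot be exposed by also inspecting a neighborhood of $H$ of any fixed radius (Theorem~\ref{thm:almost}). Some polytopes have exponentially many, and every facet of every simple $4$-polytope acquires an impostor after $41$ vertex truncations (Corollary~\ref{cor:many}).

\section{Impostors}\label{sec:def}

All subgraphs are induced, and we identify a face of a simple polytope with its graph. For a subgraph $H$ of the graph of $P$, the \emph{complement} $P-H$ is the subgraph on the remaining vertices. The \emph{$r$-neighborhood} of $H$ is the subgraph on the vertices at distance at most $r$ from $H$.

\begin{definition}
Let $P$ and $Q$ be simple $d$-polytopes, $H$ a subgraph of the graph of $P$, and $F$ a facet of $Q$. We say that $H$ \emph{resembles} $F$ if there are graph isomorphisms
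\[
\varphi:H\longrightarrow F\qquad\text{and}\qquad\psi:P-H\longrightarrow Q-F .
\]
If $H$ resembles $F$ but is not a facet of $P$, it is an \emph{impostor} for $F$. It is an \emph{$r$-impostor} if moreover $\varphi$ extends to an isomorphism of the $r$-neighborhoods.
\end{definition}

An impostor is the graph of a simple $(d-1)$-polytope, and its complement is connected. Thus it is a counterexample to all the versions of Perles' conjecture mentioned above.

If $H$ is $(d-1)$-regular, then each $v\in H$ has a unique neighbor $v^+$ outside $H$, its \emph{outer neighbor}. A vertex $v$ of an impostor is an \emph{anchor} if $\psi(v^+)=\varphi(v)^+$.

As in \cite{HZ}, we often describe $P$ by the boundary complex of the simplicial dual polytope $P\pol$. The vertices of $P$ are then $(d-1)$-simplices, two of them are adjacent if they share a ridge, and a facet of $P$ consists of all the simplices that contain a given vertex of $P\pol$.

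We use two standard operations. \emph{Truncating} a vertex replaces it by a $d$-clique, with one new vertex on each of its edges. Dually, one stacks onto a facet. For the \emph{connected sum} $P\#R$ of simple $d$-polytopes, one chooses vertices $z\in P$ and $y\in R$ and any bijection between the edges at $z$ and those at $y$. One then glues $P\pol$ to a suitable projective image of $R\pol$ along the facets $z$ and $y$; see \cite[Sect.~3.2]{RG}. In the graph, $z$ and $y$ are deleted and their neighbors are joined according to the bijection. Facets that avoid $z$ and $y$ are unchanged. The facet at $z$ that omits a given edge at $z$ merges with the facet at $y$ that omits the corresponding edge.

\section{A positive result}\label{sec:positive}

Let $f(P)$ be the number of non-empty faces of $P$. The following is an application of Kalai's counting argument \cite{K}.

\begin{thm}\label{thm:positive}
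Suppose that $H\subset P$ resembles the facet $F$ of $Q$. Then $f(P)\le f(Q)$, with equality if and only if $H$ is a facet of $P$.
\end{thm}

\begin{proof}
Order the vertices of $Q$ by a generic linear function for which the vertices of $F$ are the lowest. Transfer this order to $P$ by $\varphi$ and $\psi$. Corresponding vertices have the same number $\delta(v)$ of lower neighbors. This is clear for $v\in H$. For $v\notin H$, all the neighbors in $H$ are lower, and their number is $d$ minus the degree of $v$ in $P-H$, which $\psi$ preserves.

In a simple polytope, the faces at $v$ correspond to the sets of edges at $v$. So $v$ is a local maximum of exactly $2^{\delta(v)}$ faces. Each face of $Q$ has exactly one local maximum, and each face of $P$ has at least one. Hence
\[
f(P)\le\sum_v2^{\delta(v)}=f(Q).
\]
Suppose that equality holds. Then each face of $P$ has only one local maximum. Let $v$ be the highest vertex of $H$, and let $F'$ be the facet of $P$ spanned by the $d-1$ edges of $H$ at $v$. Then $v$ is a local maximum of $F'$, hence its highest vertex, and so $F'\subseteq H$. Both graphs are $(d-1)$-regular and $H$ is connected, so $F'=H$. Conversely, if $H$ is a facet, then exchanging the roles of $P$ and $Q$ gives $f(Q)\le f(P)$.
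\end{proof}

For $d=4$ we have $f_1=2f_0$ and $f_2=f_0+f_3$. So in this case $H$ is a facet if and only if $P$ and $Q$ have equally many facets.

\section{A building block}\label{sec:block}

We need a way to build simplicial $4$-polytopes without coordinates. It is a simple case of the beneath-beyond method \cite[Sect.~5.2]{G}, in the spirit of Shemer's sewing \cite{S}.

\begin{lemma}\label{lem:sew}
Let $xy$ be an edge of a simplicial $4$-polytope, and let $z_0,\dots,z_k$, $k\ge1$, be a path with distinct vertices in its link. Replace the tetrahedra $xyz_{i-1}z_i$ $(1\le i\le k)$ by
\[
wxz_{i-1}z_i,\quad wyz_{i-1}z_i\quad(1\le i\le k),\qquad wxyz_0,\quad wxyz_k,
\]
where $w$ is a new vertex. The result is the boundary complex of a simplicial $4$-polytope.
\end{lemma}

We call this operation the \emph{sewing} $(w;xy;z_0,\dots,z_k)$.

\begin{proof}
The outer normals of the facets at $xy$, in their cyclic order, span the extreme rays of a cone over a convex polygon. Our $k$ facets form a proper interval of the vertices of this polygon, which a line strictly separates from the other vertices. So some vector $\xi$ has positive inner product with these $k$ normals, and negative inner product with the other normals at $xy$. For small $\varepsilon>0$, the point $w=\frac12(x+y)+\varepsilon\xi$ is beyond our $k$ facets and beneath all other facets. Taking the convex hull with $w$ replaces their union by the cone over its boundary.
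\end{proof}

A \emph{block} with labels $(x,y,a,b,c,e)$ consists of four facets
\[
xyab,\quad xybc,\quad xyce,\quad ybce
\]
on six distinct vertices. To \emph{refine} it, perform the sewing $(u;xy;a,b,c,e)$. This creates, among others, the facets $ucxe$, $ucey$ and $ucyb$. Then perform the sewing $(w;uc;x,e,y,b)$. Nothing changes outside the block, which is replaced by the $14$ tetrahedra of Table~\ref{tab:block}. There $\out{xab}$ denotes the tetrahedron outside the block that contains the triangle $xab$, and similarly for the other seven boundary triangles.

\begin{table}[ht]
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{tetrahedron}&\text{neighbors}&\text{tetrahedron}&\text{neighbors}\\ \hline
g=uxab & h,\ A^0,\ \out{xab},\ K & B^2=wcye & B^0,\ B^1,\ C^1,\ M\\
h=uxya & g,\ C^0,\ \out{xya},\ K & C^0=uxye & C^1,\ C^2,\ h,\ \out{xye}\\
A^0=uxbc & A^1,\ A^2,\ g,\ \out{xbc} & C^1=wuye & C^0,\ C^2,\ B^2,\ L\\
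A^1=wucb & A^0,\ A^2,\ B^1,\ L & C^2=wuxe & C^0,\ C^1,\ A^2,\ M\\
A^2=wucx & A^0,\ A^1,\ C^2,\ M & K=uyab & g,\ h,\ L,\ \out{yab}\\
B^0=ybce & B^1,\ B^2,\ \out{bce},\ \out{ybe} & L=wuyb & A^1,\ B^1,\ C^1,\ K\\
B^1=wcyb & B^0,\ B^2,\ A^1,\ L & M=wcxe & A^2,\ B^2,\ C^2,\ \out{xce}
\end{array}
\]
\caption{A refined block.}\label{tab:block}
\end{table}

The tetrahedra $K,L,M$ will go into the complement. The other eleven will go into $H$, and the last neighbor listed for each of them will be its outer neighbor. Six of the eleven contain $w$, and they form a cone over an annulus. The use of such \emph{pinched vertices} is due to Doolittle \cite[Sect.~5]{D}, whose building block is a ring of six tetrahedra with two more attached. The nine tetrahedra $A^j,B^j,C^j$ are a variant with three attached.

\section{A counterexample}\label{sec:example}

\begin{thm}\label{thm:main}
There are simple $4$-polytopes $P$ and $Q$ with $125$ vertices, and with $39$ and $45$ facets respectively, such that $P$ contains an impostor $H$ for a facet $F$ of $Q$. The complement $P-H\cong Q-F$ is a tree with $41$ vertices, $Q$ is dual to a stacked polytope, and $H$ has an anchor.
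\end{thm}

The proof takes up this section. We first construct a cubic non-facet $H_0$ whose complement is a tree. Then we realize $H_0$ as a facet whose complement is a different tree. Finally we make the two trees isomorphic.

\subsection*{Step 1: The non-facet}
Start with the $4$-simplex on the vertices $0,1,2,3,4$, and perform five sewings:
\[
\begin{array}{l|l|l}
\text{sewing}&\text{removed}&\text{added}\\ \hline
(5;02;1,3,4)&0123,\ 0234&0135,\ 1235,\ 0345,\ 2345,\ 0125,\ 0245\\
(6;12;0,4,3)&0124,\ 1234&0146,\ 0246,\ 1346,\ 2346,\ 0126,\ 1236\\
(7;05;1,2,4,3)&0125,\ 0245,\ 0345&0127,\ 1257,\ 0247,\ 2457,\ 0347,\ 3457,\ 0157,\ 0357\\
(8;24;0,6,3)&0246,\ 2346&0268,\ 0468,\ 2368,\ 3468,\ 0248,\ 2348\\
(9;02;1,6,8)&0126,\ 0268&0169,\ 1269,\ 0689,\ 2689,\ 0129,\ 0289
\end{array}
\]
The resulting polytope has $26$ facets. Twelve of them form three blocks:
\[
\begin{array}{c|c|c}
\text{block}&(x,y,a,b,c,e)&\text{facets}\\ \hline
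1&(0,1,9,2,7,5)&0129,\ 0127,\ 0157,\ 1257\\
2&(0,1,9,6,4,3)&0169,\ 0146,\ 0134,\ 1346\\
3&(3,4,8,2,5,7)&2348,\ 2345,\ 3457,\ 2457
\end{array}
\]
The other fourteen are
\begin{gather*}
t_1=0289,\quad t_2=0689,\quad t_3=2689,\quad s_1=2368,\quad s_2=3468,\\
(N_1,\dots,N_9)=(1269,\ 1236,\ 1235,\ 0135,\ 0357,\ 0347,\ 0247,\ 0248,\ 0468).
\end{gather*}
The blocks have no facet in common, so we can refine them one after the other. By Lemma~\ref{lem:sew}, this gives the dual of a simple $4$-polytope $P_0$ with $16$ facets and $56$ vertices. Tetrahedra of the $i$-th refined block get the subscript $i$. The neighbors across the boundaries of the blocks are
\[
\begin{array}{c|ccc|ccccc}
\text{block}&\out{xab}&\out{xya}&\out{bce}&\out{xbc}&\out{ybe}&\out{xye}&\out{yab}&\out{xce}\\ \hline
1&t_1&h_2&B_3^0&N_7&N_3&N_4&N_1&N_5\\
2&t_2&h_1&s_2&N_9&N_2&N_4&N_1&N_6\\
3&s_1&s_2&B_1^0&N_3&N_7&N_6&N_8&N_5
\end{array}
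\]
The edges that involve no block are those of the path $N_1N_2\cdots N_9$, those of the triangle $t_1t_2t_3$, and
\[
t_3s_1,\quad s_1s_2,\quad t_1N_8,\quad t_2N_9,\quad t_3N_1,\quad s_1N_2,\quad s_2N_9.
\]
Together with Table~\ref{tab:block}, this describes the whole graph of $P_0$.

Let $H_0$ consist of $t_1,t_2,t_3,s_1,s_2$ and all the $g_i,h_i,A_i^j,B_i^j,C_i^j$. Each of these $38$ vertices has exactly one neighbor outside $H_0$, so $H_0$ is cubic. The complement is a tree with $18$ vertices:
\begin{equation}\label{eq:treeP}
\begin{gathered}
P_0-H_0\ \text{ consists of the path }N_1\cdots N_9,\\
\text{the paths }N_1K_1L_1,\ N_1K_2L_2,\ N_8K_3L_3,\ \text{ and the edges }N_5M_1,\ N_6M_2,\ N_5M_3.
\end{gathered}
\end{equation}

\subsection*{Step 2: The facet}
Suppose that we truncate a vertex $v$ of a cubic subgraph in a simple $4$-polytope. We always assign to the subgraph the three new vertices that lie on its edges. Then:
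\begin{itemize}
\item[$(*)$] In the subgraph, $v$ is replaced by a triangle. The complement gains a leaf attached to $v^+$, and this leaf is the outer neighbor of the three vertices of the triangle. A facet remains a facet.
\end{itemize}

Now we contract triangles in the abstract graph $H_0$. Contract $t_1t_2t_3$ to a vertex $T$. For $i=1,2,3$, contract $A_i^0A_i^1A_i^2$ to a vertex $A_i$, and form $B_i$ and $C_i$ in the same way. By Table~\ref{tab:block}, $A_iB_iC_i$ is now a triangle, which we contract to $Y_i$. Then $g_ih_iY_i$ is a triangle, which we contract to $Z_i$. After these $16$ contractions we are left with the triangles $Z_3s_1s_2$ and $Z_1Z_2T$, joined by the edges $Z_3Z_1$, $s_1T$ and $s_2Z_2$. This is the graph of a triangular prism.

The triangular prism is a facet of the once truncated $4$-simplex. Its complement there is an edge $\rho\rho'$, where $\rho$ is the outer neighbor of $Z_3,s_1,s_2$, and $\rho'$ is that of $Z_1,Z_2,T$. Undo the $16$ contractions by truncations of this polytope. We get a simple $4$-polytope $Q_0$ with $22$ facets, one of which, $F_0$, is identified with $H_0$ as a graph. Write $\tau,\kappa_i,\pi_i,\bar A_i,\bar B_i,\bar C_i$ for the vertices of the complement created by truncating $T,Z_i,Y_i,A_i,B_i,C_i$, respectively. By $(*)$,
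\begin{equation}\label{eq:treeQ}
\begin{gathered}
Q_0-F_0\ \text{ is the tree with the edges }\rho\rho',\ \rho'\tau,\ \rho'\kappa_1,\ \rho'\kappa_2,\ \rho\kappa_3,\\
\text{and }\kappa_i\pi_i,\ \pi_i\bar A_i,\ \pi_i\bar B_i,\ \pi_i\bar C_i\quad(i=1,2,3).
\end{gathered}
\end{equation}

\subsection*{Step 3: Matching the trees}
Write $[\theta_1,\dots,\theta_k]$ for the rooted tree whose root has the branches $\theta_1,\dots,\theta_k$. We use the trees
\[
\alpha=[\;],\qquad\beta=[\alpha],\qquad\gamma=[\alpha,\beta],\qquad\sigma=\big[[\alpha,\alpha,\gamma]\big],
\]
which have $1$, $2$, $4$ and $8$ vertices. To \emph{grow} $[\theta_1,\dots,\theta_k]$, $k\le3$, at a vertex $v$ of a cubic subgraph, truncate $v$ and then grow $\theta_1,\dots,\theta_k$ at distinct vertices of the new triangle. By $(*)$, this adds the tree to the complement, with its root joined to $v^+$.

Grow the following trees, making the same choices in $H_0\subset P_0$ and in $F_0\subset Q_0$.
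\[
\begin{array}{l|ccccccccccc}
v&t_1&g_1&h_1&B_1^0&B_1^1&C_1^0&C_2^0&C_2^2&g_3&A_3^0&B_3^2\\ \hline
\text{tree grown at }v&\alpha&\beta&\alpha&\sigma&\beta&\alpha&\beta&\alpha&\beta&\beta&\alpha\\
v^+\text{ in }P_0&N_8&K_1&K_1&N_3&L_1&N_4&N_4&M_2&K_3&N_3&M_3\\
v^+\text{ in }Q_0&\tau&\kappa_1&\kappa_1&\bar B_1&\bar B_1&\bar C_1&\bar C_2&\bar C_2&\kappa_3&\bar A_3&\bar B_3
\end{array}
\]
This takes $23$ truncations. Call the results $H\subset P$ and $F\subset Q$. Both polytopes have $56+3\cdot23=125$ vertices, and they have $39$ and $45$ facets. The polytope $Q$ with its facet $F$ arises from a simplex with one of its facets by $40$ truncations at vertices of the facet. The identification of $H_0$ with $F_0$ yields an isomorphism $\varphi:H\to F$.

The complements are trees with $18+23=41$ vertices. We describe each by a path with seven vertices and the rooted branches that hang from it:
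\[
\begin{array}{l|c|c|c|c|c|c|c}
\text{path in }P-H&K_1&N_1&N_2&N_3&N_4&N_5&N_6\\
\text{path in }Q-F&\pi_3&\kappa_3&\rho&\rho'&\kappa_1&\pi_1&\bar B_1\\ \hline
\text{branches in both}&\alpha,\beta,[\beta]&\beta&\text{none}&\beta,\sigma&\alpha,\beta&\alpha,\beta&\beta,\sigma
\end{array}
\]
To check this for $P-H$, use \eqref{eq:treeP}. The branches rooted at $L_1,K_2,M_1,M_3,M_2$ are $[\beta],\beta,\alpha,\beta,\beta$. The branch rooted at $K_3$ is $\gamma$, so the one at $N_8$ is $[\alpha,\alpha,\gamma]$ and the one at $N_7$ is $\sigma$. For $Q-F$, use \eqref{eq:treeQ}. The branches rooted at $\bar A_3,\bar B_3,\bar C_3,\tau,\bar A_1,\bar C_1$ are $[\beta],\beta,\alpha,\beta,\alpha,\beta$. The branch rooted at $\bar C_2$ is $\gamma$, so the one at $\pi_2$ is $[\alpha,\alpha,\gamma]$ and the one at $\kappa_2$ is $\sigma$. In both cases, all remaining entries are grown trees that are attached directly to the path.

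Hence there is an isomorphism $\psi:P-H\to Q-F$ with $\psi(N_2)=\rho$. The vertex $s_1$ was not truncated, and its outer neighbors are $N_2$ and $\rho$, so $\psi(s_1^+)=\varphi(s_1)^+$. Finally, $t_2=0689$ and $B_3^0=2457$ were not truncated either. These two vertices of $H$ are disjoint tetrahedra of $P\pol$, so no facet of $P$ contains both. Thus $H$ is an impostor, with anchor $s_1$.\hfill\qed

\section{Many counterexamples}\label{sec:many}

\begin{lemma}\label{lem:ops}
Let $H\subset P$ be an impostor for $F\subset Q$, and let $R$ be a simple polytope, of the same dimension as $P$ in {\rm(b)} and {\rm(c)}.
\begin{enumerate}
\item[(a)] $H\times R\subset P\times R$ is an impostor for $F\times R$. It has an anchor if $H$ does.
\item[(b)] Let $H$ be an $r$-impostor, $r\ge1$, and let $z\in P$ have distance greater than $r$ from $H$. Then $H$ is an $r$-impostor in every connected sum $P\#R$ formed at $z$.
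\item[(c)] Let $v$ be an anchor, and let $y$ be a vertex of a facet $E$ of $R$. Form $P\#R$ at $v$ and $y$, matching $vv^+$ with $yy^+$, and form $Q\#R$ correspondingly at $\varphi(v)$ and $y$. Then $(H-v)\cup(E-y)$ is an impostor for the facet obtained by merging $F$ and $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $\varphi\times\mathrm{id}$ and $\psi\times\mathrm{id}$. If $H\times R$ were a facet of $P\times R$, then $H$ would be a facet of $P$.

(b) The distance from $H$ of a vertex outside $H$ is one more than its distance, in $P-H$, from the vertices of degree less than $d$. So $\psi(z)$ has distance greater than $r$ from $F$, and $\psi$ maps the edges at $z$ to those at $\psi(z)$. Form $Q\#R$ at $\psi(z)$ accordingly. The complements remain isomorphic, and the $r$-neighborhoods do not change. A facet of $P\#R$ that contains no vertex of $R$ is a facet of $P$, so $H$ is still not a facet.

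(c) The two subgraphs are isomorphic by construction. Their complements arise from $P-H$ and $Q-F$ by attaching $R-E$ with a single edge, which joins $y^+$ to $v^+$ and to $\varphi(v)^+=\psi(v^+)$, respectively. So they are isomorphic too. If $(H-v)\cup(E-y)$ were a facet, it would be a merged one, and then $H$ would be a facet of $P$.
\end{proof}

By Theorem~\ref{thm:main} and part (a), impostors with an anchor exist in every dimension $d\ge4$.

\begin{cor}\label{cor:many}
{\rm(i)} Every facet of every simple $4$-polytope can be turned, by $41$ truncations at its vertices, into a facet that has an impostor.

{\rm(ii)} For every $d\ge4$ there is $\varepsilon>0$ such that, for infinitely many $n$, some simple $d$-polytope with $n$ vertices contains at least $2^{\varepsilon n}$ impostors.
\end{cor}

\begin{proof}
(i) Apply Lemma~\ref{lem:ops}(c) to Theorem~\ref{thm:main} and the given facet $E$ of $R$. The polytope $Q\pol$ is a tree of $41$ simplices, all of which contain the vertex dual to $F$. Gluing them to $R\pol$ one at a time amounts to $41$ stackings onto facets that contain this vertex.

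(ii) Let $H\subset P$ be an impostor for $F\subset Q$ in dimension $d$, with anchor $v$. Let $F_v$ be the facet of $P$ at $v$ that omits $vv^+$. Take the prism over a simple $(d-1)$-polytope $E$ with $m$ vertices. Attach a copy of $P$ at every vertex of the base $E$, as in Lemma~\ref{lem:ops}(c). The result has $mf_0(P)$ vertices. For a non-empty set $S$ of these copies, let $H_S$ consist of $H-v$ in the copies in $S$, and of $F_v-v$ in the others. If we attach $Q$ in place of the copies in $S$, then $E$ merges with the copies of $F$ and $F_v$ into one facet. As in the proof of (c), $H_S$ is an impostor for this facet. This gives $2^m-1$ different impostors.
\end{proof}

\begin{lemma}\label{lem:radius}
For all $d\ge4$ and $r\ge1$, some simple $d$-polytope contains an $r$-impostor $H$ and a vertex $z$ at distance greater than $r$ from $H$.
\end{lemma}

\begin{proof}
Take an impostor $H\subset P$ for $F\subset Q$. Truncate all vertices outside $H$ and all vertices outside $F$. The new complement depends only on the old complement as an abstract graph, so $H$ still resembles $F$. It is still not a facet, since a facet without new vertices is an old facet.

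After $k$ such rounds, each original vertex of the complements has become a copy of one fixed graph $S_k$. The original edges are attached at $d$ \emph{corners} of $S_k$, and every permutation of the corners extends to an automorphism. The distance $\ell_k$ between two corners satisfies $\ell_1=1$ and $\ell_{k+1}\ge2\ell_k+1$. Indeed, a path between corners of $S_{k+1}$ uses at least $\ell_k$ edges of $S_k$, with clique edges before, between and after them.

Choose $k$ with $\ell_k\ge2r$. The $r$-neighborhood of $H$ then consists of $H$ and, for each $v\in H$, the ball of radius $r-1$ about the corner $v^+$ in its copy of $S_k$. These balls are disjoint and no edge joins two of them. The same holds for $F$, so $\varphi$ extends. For $z$ take the vertex $r$ steps along a shortest path between two corners of a copy of $S_k$.
\end{proof}

Now fix $d\ge4$. Let $a_n$ be the number of combinatorial types of simple $d$-polytopes with $n$ vertices, and let $I=\{n:a_n>0\}$.

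\begin{thm}\label{thm:almost}
For all $d\ge4$ and $r\ge1$ there is $\varepsilon>0$ such that, for all large $n\in I$, all but at most $2^{-\varepsilon n}a_n$ of the types of simple $d$-polytopes with $n$ vertices contain at least $\varepsilon n$ pairwise disjoint $r$-impostors.
\end{thm}

Thus any test that sees only $H$, its complement and its $r$-neighborhood, each up to isomorphism, and that accepts all facets, also accepts linearly many non-facets in almost every simple $d$-polytope.

The proof follows the usual scheme for pattern theorems, as used for maps by Bender, Gao \& Richmond \cite{BGR}. We work with simplicial $d$-polytopes with $n$ facets. The key input is due to Benedetti \& Ziegler \cite[Main Theorems 1 and 2]{BZ}: in fixed dimension, the number of types of shellable simplicial spheres grows at most exponentially in the number of facets. Boundaries of polytopes are shellable, so
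\[
\lambda:=\limsup_{n\in I}a_n^{1/n}<\infty.
\]

A \emph{missing facet} is a set of $d$ vertices that is not a facet, although any $d-1$ of them form a face. These vertices span a hyperplane through the interior of the polytope. It meets the polytope exactly in their convex hull, because the boundary of this simplex lies in the boundary of the polytope. So the hyperplane cuts the polytope into a connected sum of two simplicial polytopes, with $n_1+n_2=n+2$ facets. Any other missing facet has pairwise adjacent vertices, and hence belongs to one of the two parts. By induction, there are at most $n-3$ missing facets.

\begin{lemma}\label{lem:limit}
$a_n^{1/n}\to\lambda$ as $n\to\infty$ in $I$.
\end{lemma}

\begin{proof}
Fix $m\in I$. Write $n\in I$ as $n_0+k(m-2)$, where $n_0$ is the least element of $I$ congruent to $n$ modulo $m-2$. Only finitely many values $n_0$ occur. Start with a fixed polytope with $n_0$ facets. Given any sequence of $k$ types with $m$ facets, attach them by connected sums, each to a facet of its predecessor. The result has $n$ facets. The sequence can be recovered from the result, $k$ of its missing facets, and the choice of one end of the chain. Thus $a_m^k\le2\binom nk a_n\le 2(3n/k)^ka_n$, and
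\[
\liminf_{n\in I}a_n^{1/n}\ \ge\ \Big(\frac{a_m}{3(m-2)}\Big)^{1/(m-2)}.
\]
Now let $m\to\infty$ along a sequence with $a_m^{1/m}\to\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Take $H\subset P$ and $z$ from Lemma~\ref{lem:radius}. Let $D$ be the ball obtained from the boundary complex of $P\pol$ by deleting the facet $z$, and let $p$ be its number of facets. A \emph{copy} in a simplicial $d$-polytope is a subcomplex of its boundary that is isomorphic to $D$.

If the polytope has more than $p+1$ facets, then the boundary of a copy is the boundary of a missing facet. So the dual polytope is a connected sum $P\#R$ formed at $z$. By Lemma~\ref{lem:ops}(b), the facets of the copy include those of an $r$-impostor. Furthermore, the facets of a copy form a connected set of $p$ vertices in a $d$-regular graph. Hence each facet lies in at most $\mu$ copies, where $\mu$ depends only on $d$ and $p$.

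Fix $0<\delta<1$ and put $j=\lfloor\delta n\rfloor$. Let $b_n$ be the number of types with $n$ facets that contain at most $j$ copies. Take a representative of such a type, choose $j$ of its facets, and glue $P\pol$ along $z$ to each of them. The result has $n+(p-1)j$ facets, of which $pj$ are new. A copy without new facets was already present, so the result contains at most $(1+\mu p)j$ copies.

The result, together with the $j$ inserted copies, determines the original type. It also determines the chosen set of facets up to an automorphism, and there are at most $d!\,n$ automorphisms. Therefore
\[
b_n\binom nj\ \le\ d!\,n\;2^{(1+\mu p)j}\,a_{n+(p-1)j}.
\]
Since $\binom nj\ge\delta^{-j}$, Lemma~\ref{lem:limit} gives
\[
\limsup_{n\in I}\Big(\frac{b_n}{a_n}\Big)^{1/n}\ \le\ \big(\delta\,2^{1+\mu p}\lambda^{p-1}\big)^{\delta},
\]
which is less than $1$ if $\delta$ is small enough. Every type not counted by $b_n$ contains more than $\delta n$ copies. Each copy shares a facet with at most $\mu p$ copies, itself included. So we can select at least $\delta n/(\mu p)$ copies no two of which share a facet, and these give disjoint $r$-impostors.
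\end{proof}

\section{Remarks}\label{sec:remarks}

The earlier counterexamples are not impostors. The subgraph of Haase and Ziegler is not planar, as noted in \cite{D}. The planar subgraph in \cite[Sect.~3]{D} has $26$ of the $38$ vertices of its polytope, so its connected complement has $12$ vertices and $11$ edges, and is a tree. But if the complement of a facet is a tree, then the corresponding shellable ball in the dual polytope is stacked, and the facet arises from a simplex by vertex truncations. Doolittle's graph does not arise in this way: contracting its six triangles leaves a triangle-free graph with $14$ vertices.

For $d\ge5$ our impostors come from products. We do not know whether in these dimensions a facet of a dual stacked polytope can have an impostor.

Theorem~\ref{thm:almost} counts simple polytopes by their number of vertices. Does Perles' conjecture also fail for almost all simple $d$-polytopes with a given large number of facets? Our method does not decide this, nor does it answer the question of Haase and Ziegler whether the $120$-cell satisfies the conjecture.

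\end{document}
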